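# The tangent estimator of steady-state sensitivities: sharp rates, a converse, and a chaotic gradient diffusion in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaraf, Jourdain, Lelièvre and Roux proved that two tangent-vector estimators converge to the sensitivity of the invariant measure of a Langevin diffusion, provided the potential is close enough to convex. We remove this closeness assumption for the ensemble estimator. For the time-average estimator we determine the exact worst-case error exponent from a moment Lyapunov function, and we prove a central limit theorem. In dimension one, and for ferromagnetic potentials in any dimension, this estimator also converges without the assumption. In every dimension $d\ge2$ it can diverge: we construct a smooth gradient diffusion with additive noise whose top Lyapunov exponent is positive.

## 1. Setting and previous results

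We keep the standing assumptions of [1]. The potential $V\in C^2(\mathbb R^d)$ has a locally Lipschitz Hessian $H$, and $\mu=e^{-V}dx$ is a probability measure with $\mu(|\nabla V|^2)<\infty$. For small $\lambda\ge0$,
$$dX^\lambda_t=F_\lambda(X^\lambda_t)\,dt+\sqrt2\,dW_t,\qquad X_0^\lambda=X_0,\qquad F_0=-\nabla V .$$
Each $F_\lambda$ is locally Lipschitz, $|F_\lambda-F_0|\le C\lambda$, and $(F_\lambda-F_0)/\lambda\to b$ locally uniformly. The field $b$ is differentiable with $\operatorname{div}b\in L^2(\mu)$. The observable $f$ is $C^1$ with bounded gradient. Throughout we assume:

**(H)** $H\ge-KI$ for some $K\geq 0$, and the Poincaré inequality $\eta\operatorname{Var}_\mu g\le\mu(|\nabla g|^2)$ holds for some $\eta>0$.

No relation between $K$ and $\eta$ is required.

Write $X=X^0$, let $P_t$ be its semigroup, and let $\partial_\lambda$ denote the derivative at $\lambda=0$. Define the resolvent by $\partial_tR(s,t)=-H(X_t)R(s,t)$, $R(s,s)=I$, and put
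$$R_t=R(0,t),\qquad T_t=\int_0^tR(s,t)b(X_s)\,ds,\qquad A_t=\int_0^t\nabla f(X_s)\cdot T_s\,ds .$$
Matrices carry the operator norm. We use the following facts from [1, §§2–4], all valid under (H).

* **(F1)** $X_t$ has a density for $t>0$. The process is reversible under $\mathbb P_\mu$, and the ergodic theorem holds from every initial law.
* **(F2)** $|R(s,t)|\le e^{K(t-s)}$ for $s\le t$. Reversing a path transposes its resolvent. Moreover $\nabla P_tf(x)=\mathbb E_x[R_t^{\mathsf T}\nabla f(X_t)]$.
* **(F3)** $\partial_\lambda\int_0^tf(X_s^\lambda)ds=A_t$. If $f(X_t)$ is integrable, then $\partial_\lambda\mathbb Ef(X_t^\lambda)=\mathbb E[\nabla f(X_t)\cdot T_t]$.
* **(F4)** For small $\lambda$, $X^\lambda$ has a unique invariant law $\mu_\lambda$, and
$$\theta:=\partial_\lambda\mu_\lambda(f)=\int_0^\infty\mu(b\cdot\nabla P_uf)\,du .$$

**The main theorem of [1].** Let $\kappa(x)$ be the least eigenvalue of $H(x)$. Condition Spec($\rho$) says that $\inf\kappa\le0<\mu(\kappa)$, that $\mu(\kappa^2)<\infty$, and that
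$$-(\inf\kappa)\,\mu(\kappa^2)/\mu(\kappa)^2<\rho .$$
The theorem has two parts.

1. If $V$ is uniformly convex or Spec($\eta$) holds, then $A_t/t\to\theta$ almost surely.
2. If $X_0$ has a density in $L^q(\mu)$, $q>1$, and Spec($\rho$) holds for some $\rho<\eta(q-1)/q$, then $\partial_\lambda\mathbb Ef(X_t^\lambda)\to\theta$. The same holds if $V$ is uniformly convex and $X_0$ is integrable.

No rate is given, and the bound $\operatorname{Var}(A_t/t)=O(1/t)$ is left open. For the double well $x^4-cx^2/2$, part 1 applies only when $c\lesssim0.86$ [1, §6.1].

**Later work.** Cattiaux, Fathi and Guillin [2] and Monmarché [3, 4] give further sufficient conditions for the decay of moments of $R_t$, such as high temperature or the sign of a Feynman–Kac eigenvalue. Inserted into the proof in [1], these extend part 1. The paper [4] also characterizes $L^p$ contraction of the synchronous coupling by a moment Lyapunov exponent. Darshan, Eberle and Stoltz [5] prove a central limit theorem for the finite-difference version of $A_t/t$ when the drift is globally contractive. Dong, Light and Tong [6] bound the error of discrete-time tangent estimators, assuming moment contraction and the steady-state identity.

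To my knowledge there is no previous converse for $A_t/t$, and no determination of its error exponent.

## 2. Results

**Theorem 1 (ensemble estimator).** Assume only (H). Suppose that $X_{t_0}$ has a density in $L^q(\mu)$ for some $t_0\ge0$ and $q>1$. This holds in particular for every deterministic $X_0$. Then there are $c,C>0$ such that
$$|\partial_\lambda\mathbb Ef(X_t^\lambda)-\theta|\le Ce^{-ct}\qquad(t\ge t_0).$$

This contains part 2 above. In the uniformly convex case $T_t$ is bounded, so general initial laws follow by dominated convergence.

For the time average, define
$$\Lambda(p)=\limsup_{t\to\infty}\frac1t\log\mathbb E_\mu|R_t|^p .$$
This function is convex, $\Lambda(0)=0$, and $\Lambda(p+s)\le\Lambda(p)+sK$ for $s\geq0$. Hence $\{p>0:\Lambda(p)<0\}=(0,p_*)$ for some $p_*\in[0,\infty]$. If $p_*>0$, then $\Lambda>0$ on $(p_*,\infty)$.

**Theorem 2 (time-average estimator).** Assume (H) and fix any initial law.

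**(a)** If $0<p<2$ and $\Lambda(p)<0$, then $A_t-\theta t=o(t^{1/p})$ almost surely.

**(b)** If $\Lambda(2)<0$, then $\big(n^{-1/2}(A_{nt}-\theta nt)\big)_{t\in[0,1]}$ converges in law to $\sigma$ times a standard Brownian motion, for some $\sigma\ge0$. If moreover $X_0$ has a density in $L^q(\mu)$, $1<q\le\infty$, and $\Lambda(2q')<0$ for the conjugate exponent $q'$, then $\mathbb E|A_t/t-\theta|^2=O(1/t)$.

**(c)** If $\Lambda(p)>0$, there are a linear $f$ and a field $b\in C_c^\infty$ such that, with $F_\lambda=F_0+\lambda b$,
$$\limsup_{t\to\infty}t^{-1/p}|A_t-\theta t|=\infty\quad\text{almost surely}.$$
One pair $(f,b)$ works for all such $p$. If $\Lambda(2)>0$, the functional limit theorem in (b) fails for some pair of this form.

In particular, when $0<p_*\le2$, almost surely
$$\limsup_{t\to\infty}\frac{\log|A_t/t-\theta|}{\log t}\le\frac1{p_*}-1,$$
with equality for a suitable pair $(f,b)$. The boundary case $\Lambda(p)=0$ is not decided here.

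By [1, §3.3], Spec($\eta/p$) implies $\Lambda(p)<0$. So (a) adds a polynomial rate to part 1, and (b) proves the $O(1/t)$ bound that was left open.

**Theorem 3 (ferromagnetic potentials).** Assume (H), and suppose that $d=1$ or, more generally, that $\partial_i\partial_jV\le0$ for all $i\ne j$. Then $p_*\ge1+\eta/K$. Consequently, from every initial law,
$$A_t/t-\theta=o(t^{-a})\quad\text{almost surely, for every }a<\min\Big(\frac12,\frac{\eta}{\eta+K}\Big).$$

This covers the double well for every $c$, and finite ferromagnetic $\varphi^4$ lattices at every temperature. For general potentials, the restriction to $d=1$ is sharp.

**Theorem 4 (a chaotic gradient diffusion).** For every $d\ge2$ there are a smooth $V$ and a constant $\varrho>0$ with the following properties. The function $V-|x|^2/2$ is bounded together with all its derivatives, so (H) holds. From every initial law,
$$\liminf_{t\to\infty}\frac1t\log|R_t|\ge\varrho\quad\text{almost surely}.$$
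Hence $\Lambda(p)>0$ for all $p>0$, and for a suitable pair $(f,b)$ the estimator $A_t/t$ is almost surely not bounded by any power of $t$. For $d=2$, the distance between two solutions with distinct starting points and the same noise does not tend to $0$ in probability.

Flandoli, Gess and Scheutzow [7] proved weak synchronization for gradient diffusions with additive noise under a local stability assumption, and left open whether that assumption always holds. Theorem 4 shows that weak synchronization can fail already in the plane.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3. Proofs of Theorems 1 and 3

The Poincaré inequality and Riesz–Thorin interpolation give
$$\|P_tg-\mu(g)\|_{L^r(\mu)}\le2e^{-c_rt}\|g\|_{L^r(\mu)}\qquad(1<r<\infty),\tag{1}$$
with $c_r>0$. The Poincaré inequality also implies that Lipschitz functions belong to every $L^r(\mu)$, $r<\infty$ [10, §4.4].

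**Proof of Theorem 1.** Bismut's formula $\nabla P_1g(x)=2^{-1/2}\mathbb E_x[g(X_1)\int_0^1R_s^{\mathsf T}dW_s]$ and (F2) give $|\nabla P_1g|^2\le CP_1(g^2)$. Apply this to $g=P_{u-1}f-\mu(f)$ for $u\geq1$, and use (F2) for $u\le1$. With (1) we obtain
$$\|\nabla P_uf\|_{L^r(\mu)}\le Ce^{-cu}\qquad(2\le r<\infty).\tag{2}$$

We may assume $q\le2$. For $s\ge t_0$, let $\rho_s$ be the density of $X_s$ with respect to $\mu$. Then $\|\rho_s-1\|_q\le Ce^{-cs}$ by (1). The Markov property and (F2) give
$$\mathbb E[\nabla f(X_t)\cdot T_t]=\mathbb E[\nabla P_{t-t_0}f(X_{t_0})\cdot T_{t_0}]+\int_{t_0}^t\mu(\rho_s\,b\cdot\nabla P_{t-s}f)\,ds .$$
Both $T_{t_0}$ and $b$ are bounded. By Hölder's inequality, (2) with $r=q'$, and (F4), the right side differs from $\theta$ by at most
$$Ce^{-ct}+C\int_{t_0}^te^{-cs}e^{-c(t-s)}ds+C\int_{t-t_0}^\infty e^{-cu}du .$$
Together with (F3), this proves the estimate.

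For a deterministic start, use Wang's Harnack inequality $(P_1g(x))^2\le e^{C|x-y|^2}P_1(g^2)(y)$ [10, §5.6]. Integrating in $y$ over a ball gives $|P_1g(x)|\le C_x\|g\|_{L^2(\mu)}$. So $X_1$ has a density in $L^2(\mu)$. ∎

**Proof of Theorem 3.** The off-diagonal entries of $-H$ are nonnegative, so all entries of $R_t$ are nonnegative. Thus $|R_t|\le\mathbf 1\cdot R_t\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. Let $g(x)=\mathbf 1\cdot x$. The spectral theorem and the Poincaré inequality give $\|\nabla P_tg\|_2\le e^{-\eta t}\|\nabla g\|_2$. By (F2),
$$\mathbb E_\mu|R_t|\le\mu(\mathbf 1\cdot\nabla P_tg)\le d\,e^{-\eta t}.$$
Hence $\Lambda(p)\le-\eta+(p-1)K$ for $p\ge1$, and Theorem 2(a) gives the rate. ∎

For $d=1$ the bound on $\mathbb E_\mu|R_t|$ is the classical intertwining between $P_t$ and a Feynman–Kac semigroup; see [4]. The use of positivity for ferromagnets is in the spirit of the Helffer–Sjöstrand representation.

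## 4. Proof of Theorem 2(a) and (b)

We use Gordin's martingale approximation [11, Ch. 5].

**Step 1: a stationary version.** Let $r>0$ satisfy $\Lambda(r)<0$, so that $\mathbb E_\mu|R_t|^r\le Ce^{-ct}$. By Borel–Cantelli and (F2),
$$\int_0^\infty|R_t|\,dt<\infty\qquad\mathbb P_\mu\text{-almost surely}.\tag{3}$$
Let $(X_t)_{t\in\mathbb R}$ be stationary, with natural filtration $(\mathcal F_t)$. Put
$$\bar T_t=\int_{-\infty}^tR(s,t)b(X_s)\,ds,\qquad Y_n=\int_{n-1}^n\nabla f(X_t)\cdot\bar T_t\,dt .$$
For an integer $k\le n-1$, (F2) bounds the contribution of the times $s\le k$ to $\sup_{t\in[n-1,n]}|\bar T_t|$ by
$$C\sum_{j\le k}|R(j,n-1)|.\tag{4}$$
The $r$-th moment of (4) is at most $Ce^{-c(n-k)}$. This follows from Minkowski's inequality if $r\ge1$, and from subadditivity of $x^r$ if $r<1$. Consequently both
$$Y_n^*=\int_{n-1}^n|\nabla f(X_t)\cdot\bar T_t|\,dt\qquad\text{and}\qquad\int_0^\infty|\bar T_t-T_t|\,dt$$
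have finite $r$-th moments.

**Step 2: a maximal inequality.** We claim that
$$\mathbb E_\mu\sup_{t\le n}|A_t-\theta t|^r\le Cn^{\max(1,r/2)}.\tag{5}$$
For $r\le1$ this follows from Step 1 and subadditivity.

Let $r>1$. Fubini's theorem, (F2) and (F4) give $\mathbb EY_n=\theta$. Take $k=\lfloor n/2\rfloor$ and write $Y_n=Y_n'+Y_n''$, where $Y_n''$ is the contribution of the times $s\le k$. By (4), $\|Y_n''\|_r\le Ce^{-cn}$. The variable $Y'_n$ depends only on $(X_s)_{s\ge k}$. Hence $\mathbb E[Y_n'|\mathcal F_0]=P_kg_n(X_0)$, where $g_n(X_k)=\mathbb E[Y'_n|X_k]$ and $\|g_n\|_r\le C$. By (1),
$$\|\mathbb E[Y_n|\mathcal F_0]-\theta\|_r\le Ce^{-cn}.$$
We may therefore define, in $L^r$,
$$Z_n=\sum_{j\ge1}\mathbb E[Y_{n+j}-\theta\,|\,\mathcal F_n],\qquad D_n=Y_n-\theta+Z_n-Z_{n-1},\qquad M_n=\sum_{k=1}^nD_k .$$
The $D_n$ are stationary ergodic martingale differences. Bounding the maxima of $|Z_k|^r$ and $(Y_k^*)^r$ by their sums gives
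$$\mathbb E\sup_{t\le n}|A_t-\theta t-M_{\lfloor t\rfloor}|^r\le Cn .\tag{6}$$
Burkholder's inequality gives $\mathbb E\max_{k\le n}|M_k|^r\le Cn^{\max(1,r/2)}$. This proves (5).

**Step 3: absolutely continuous initial laws.** For (a), choose $r\in(p,2]$ with $\Lambda(r)<0$. Apply (5), Markov's inequality and Borel–Cantelli along $n=2^k$. This proves (a) under $\mathbb P_\mu$, and hence for every initial law of the form $\rho\mu$.

For (b), choose $r>2$ with $\Lambda(r)<0$. By (6) and Borel–Cantelli, $A_t-\theta t-M_{\lfloor t\rfloor}=o(\sqrt t)$ almost surely. The ergodic theorem gives, almost surely and for every $\varepsilon>0$,
$$\frac1n\sum_{k\le n}\mathbb E[D_k^2|\mathcal F_{k-1}]\to\sigma^2:=\mathbb ED_1^2,\qquad\frac1n\sum_{k\le n}\mathbb E[D_k^2;|D_k|>\varepsilon\sqrt n\,|\,\mathcal F_{k-1}]\to0 .$$
Weighting the law by a bounded density $\rho(X_0)$ does not change conditional expectations given $\mathcal F_{k-1}$ for $k\ge1$. The martingale invariance principle [11, Ch. 4] therefore applies under the weighted law. Approximation in total variation handles general $\rho$.

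The mean square bound follows from (5) with $r=2q'$ and Hölder's inequality.

**Step 4: arbitrary initial laws.** The process $\tilde X_t=X_{1+t}$ has an absolutely continuous initial law. Let $\tilde R$ and $\tilde A$ be its resolvent and its functional. Then
$$A_{1+t}-\tilde A_t=A_1+\int_0^t\nabla f(\tilde X_s)\cdot\tilde R_sT_1\,ds .$$
By (3), this is almost surely bounded in $t$. So (a) and the functional limit theorem pass from $\tilde A$ to $A$. ∎

## 5. Proof of Theorem 2(c)

There are two difficulties. The growth of $\mathbb E_\mu|R_t|^p$ might come from paths whose endpoints escape to infinity. Also, a large resolvent might be cancelled in the integral defining $T_t$. The next two lemmas deal with these in turn. The first is a reflection positivity argument.

**Lemma 5.** Let $p>0$, let $B$ be a Borel set, and put
$$a(t)=\mathbb E_\mu[|R_t|^p;\,X_0\in B,\ X_t\in B].$$
Then $a(2t)\ge c_{d,p}\,a(t)^2$, where $c_{d,p}=d^{-\max(1,p/2)}$.

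*Proof.* Put $M=R(t,2t)$ and $\tilde M=R_t^{\mathsf T}$, so that $R_{2t}=M\tilde M^{\mathsf T}$. Condition on $X_t=x$. By (F1) and (F2), the pairs $(M,X_{2t})$ and $(\tilde M,X_0)$ are independent copies of $(R_t,X_t)$ under $\mathbb P_x$.

Choose, by the same measurable rule, top right singular unit vectors $u$ of $M$ and $\tilde u$ of $\tilde M$. Testing $M\tilde M^{\mathsf T}$ against the corresponding left singular vectors gives
$$|R_{2t}|\ge|M|\,|\tilde M|\,|u\cdot\tilde u| .$$
Any i.i.d. unit vectors $u,\tilde u$ satisfy $\mathbb E(u\cdot\tilde u)^2=\operatorname{tr}\big[(\mathbb Euu^{\mathsf T})^2\big]\ge1/d$. Hence $\mathbb E|u\cdot\tilde u|^p\ge c_{d,p}$.

Apply this after tilting each copy by the weight $|R_t|^p1_B(X_t)$. With $g(x)=\mathbb E_x[|R_t|^p;X_t\in B]$, we get
$$a(2t)\ge c_{d,p}\,\mu(g^2)\ge c_{d,p}\,\mu(g1_B)^2=c_{d,p}\,a(t)^2.\qquad∎$$

Iterating with $B=\mathbb R^d$ gives $\mathbb E_\mu|R_t|^p\le c_{d,p}^{-1}e^{t\Lambda(p)}$ for all $t>0$. In particular, the inequality $\mathbb E_\mu|R_t|>d$ at a single time already forces $\Lambda(1)>0$.

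We now fix a finite-dimensional family of perturbations. Take distinct points $z_0,\dots,z_{d+1}$, and functions $\chi_1,\dots,\chi_{d+1}\in C_c^\infty$ with $\chi_j(z_i)=\delta_{ij}$ for $0\le i\le d+1$. Let $G_j=\int_0^1e^{-sH(z_j)}ds$, which is positive definite. For $\beta=(\beta_1,\dots,\beta_{d+1})\in(\mathbb R^d)^{d+1}$, put
$$b_\beta=\sum_{j=1}^{d+1}\chi_jG_j^{-1}\beta_j .$$
Let $\mathbf T_t$ be the linear map sending $\beta$ to the tangent vector $T_t$ associated with $b_\beta$. The pair $(X,\mathbf T)$ is strong Markov. An initial value $\mathbf T_0=\tau$ adds $R_t\tau$ to $\mathbf T_t$.

**Lemma 6.** For every closed ball $B$ there is $c>0$ such that, for all $x\in B$, all $\tau$, and all $t,\ell>0$,
$$\mathbb P_{x,\tau}\big(X_{t+1}\in B,\ |\mathbf T_{t+1}|\ge c\ell\big)\ge c\,\mathbb P_\mu\big(X_0\in B,\ X_t\in B,\ |R_t|>\ell\big).$$

*Proof.* Let $B'$ be a ball whose interior contains $B$ and all the $z_j$. For $0\le j\le d+1$, let $S_j$ be the set of paths on $[0,1]$ that stay in $B'$ and lie within $\delta$ of $z_j$ during $[\delta,1-\delta]$.

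For a path $\omega$, put $J(\omega)\beta=\int_0^1R(s,1)b_\beta(\omega_s)ds$. As $\delta\to0$, $J(\omega)$ tends to the map $\beta\mapsto\beta_j$ uniformly over $\omega\in S_j$, with the convention $\beta_0=0$. Set $\varepsilon_0=(d+1)^{-1/2}$, and fix $\delta$ so that the error in norm is at most $\varepsilon_0/4$.

On paths that stay in $B'$, the Girsanov density of $X$ with respect to $x+\sqrt2W$ is
$$\exp\Big(\tfrac12V(\omega_0)-\tfrac12V(\omega_1)+\tfrac14\int_0^1(2\Delta V-|\nabla V|^2)(\omega_s)\,ds\Big),$$
which is bounded below by a positive constant. By the support theorem and compactness, the Brownian bridge from $x$ to $y$ gives $S_j$ a probability bounded below uniformly in $x,y\in B$. Hence
$$\mathbb P_x(S_j,\ X_1\in dy)\ge c\,1_B(y)\,\mu(dy)\qquad(x\in B,\ 0\le j\le d+1).\tag{7}$$

Now fix the path $\omega'$ on $[1,t+1]$. Suppose that its endpoints lie in $B$ and that its resolvent $M$ satisfies $|M|>\ell$. Choose a unit vector $v$ with $|Mv|=|M|$. The linear map
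$$\mathbb R^{d+1}\ni\alpha\longmapsto\tau(\alpha_1v,\dots,\alpha_{d+1}v)\in\mathbb R^d$$
has a unit vector $\alpha$ in its kernel. Put $\beta=(\alpha_1v,\dots,\alpha_{d+1}v)$, so that $|\beta|=1$, and choose $j$ with $|\alpha_j|\ge\varepsilon_0$.

Since $\tau\beta=0$, we have $\mathbf T_{t+1}\beta=MJ(\omega)\beta+\zeta$, where $\zeta$ does not depend on the path $\omega$ on $[0,1]$. Any value of this expression on $S_j$ differs from any value on $S_0$ by at least $|M|\varepsilon_0/2$. So $|\mathbf T_{t+1}|\ge\varepsilon_0\ell/4$ holds throughout at least one of $S_0$ and $S_j$.

The paths $\omega$ and $\omega'$ are conditionally independent given $X_1$. Integrating with (7) proves the lemma. ∎

**Proof of (c).** Suppose $\Lambda(p)>0$. By monotone convergence there are $t_0>0$ and a closed ball $B$ with $c_{d,p}\,a(t_0)>1$. Put $t_n=2^nt_0$. Lemma 5 gives $a(t_n)\ge e^{4\varepsilon t_n}$ for some $\varepsilon>0$.

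Let $w_n(\ell)=\mathbb P_\mu(X_0\in B,\,X_{t_n}\in B,\,|R_{t_n}|>\ell)$. Since $|R_{t_n}|\le e^{Kt_n}$,
$$a(t_n)\le1+\int_1^{e^{Kt_n}}p\ell^{p-1}w_n(\ell)\,d\ell\le1+pKt_n\sup_{\ell\ge1}\ell^pw_n(\ell).$$
For large $n$ we can therefore choose $\ell_n$ with $\ell_n^pw_n(\ell_n)\ge e^{3\varepsilon t_n}$. Put $N_n=\ell_n^pe^{-\varepsilon t_n}$, so that
$$N_n\ge N_nw_n(\ell_n)\ge e^{2\varepsilon t_n}.\tag{8}$$

For fixed $n$, make successive attempts of duration $t_n+2$. Each starts at the first visit to $B$ after the previous attempt has ended. An attempt started at time $S$ *succeeds* if, with $S'=S+t_n+1$,
$$X_{S'}\in B,\qquad|\mathbf T_{S'}|\ge c\ell_n,\qquad X\text{ stays in }B'\text{ during }[S',S'+1].$$
By Lemma 6 and (7), each attempt succeeds with conditional probability at least $c\,w_n(\ell_n)$ given the past.

Let $k_n=\lfloor\mu(B)N_n/(2t_n+4)\rfloor$. The first $k_n$ attempts all fail with probability at most $\exp(-ck_nw_n(\ell_n))$, which is summable by (8). The time spent in $B$ before attempt $k_n$ starts is at most $\mu(B)N_n/2$. By the ergodic theorem, that attempt starts before time $N_n$ for all large $n$. Thus, almost surely, for every large $n$ some attempt succeeds before time $2N_n$.

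The coefficients of the equation for $\mathbf T$ are bounded on $B'$. Hence there is a fixed $h\in(0,1]$ such that, on a successful attempt,
$$|\mathbf T_{S'+u}-\mathbf T_{S'}|\le\tfrac12|\mathbf T_{S'}|+C\qquad(0\le u\le h).$$
It follows that $|\int_{S'}^{S'+h}\mathbf T_s\,ds|\ge c\ell_n-C$.

For $f(x)=\xi\cdot x$ and $b=b_\beta$, the sensitivity is a bilinear form $\theta=\xi\cdot\Theta\beta$. So $A_t-\theta t=\xi\cdot\mathbf D_t\beta$, where $\mathbf D_t=\int_0^t\mathbf T_sds-t\Theta$. We have shown that, almost surely, for all large $n$,
$$\sup_{t\le2N_n}|\mathbf D_t|\ge c\ell_n=cN_n^{1/p}e^{\varepsilon t_n/p}.\tag{9}$$

Along a random sequence of times tending to infinity we therefore have $t^{-1/p}|\mathbf D_t|\to\infty$ and $\mathbf D_t/|\mathbf D_t|\to\mathbf D\ne0$. Since $\xi\cdot\mathbf D\beta\ne0$ for Lebesgue-almost every $(\xi,\beta)$, Fubini's theorem shows that almost every $(\xi,\beta)$ has the required property almost surely. The set $\{p>0:\Lambda(p)>0\}$ is open, so intersecting over its rational points gives one pair for all $p$.

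Finally, the $N_n$ are deterministic. So (9) with $p=2$ rules out the functional limit theorem for at least one entry of $\mathbf D_t$. ∎

## 6. Proof of Theorem 4

It suffices to treat $d=2$, since for larger $d$ we can add $|x'|^2/2$ in the remaining coordinates.

The starting point is due to Burdzy, Chen and Jones [8]. They found that a reflecting circular hole contributes exactly zero to the Lyapunov exponent of planar reflected Brownian motion. They proposed using many small holes, should a shape with positive contribution be found. In dimension three a reflecting sphere already prevents coalescence [9].

We show that a steep smooth circular wall, surrounded by a suitable weak radial potential, has a strictly positive contribution. This does not settle the problem of [8] for purely reflecting domains.

Let $\mathbb T=\mathbb R/\pi\mathbb Z$, $e=(\cos\alpha,\sin\alpha)$ and $e^\perp=(-\sin\alpha,\cos\alpha)$. Let $\alpha_t\in\mathbb T$ be the direction of $R_tv$, for a unit vector $v$. Then $(X_t,\alpha_t)$ has generator $\mathcal G$, and $\frac d{dt}\log|R_tv|=Q(X_t,\alpha_t)$, where
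$$\mathcal G=\Delta_x-\nabla V\cdot\nabla_x-(e^\perp\cdot He)\,\partial_\alpha,\qquad Q=-e\cdot He .$$
This is the Furstenberg–Khasminskii description.

Call a measure $m$ on $O\times\mathbb T$ *stationary for $V$ on the open set $O$* if its $x$-marginal is $e^{-V}dx$ and $\int\mathcal G\psi\,dm=0$ for all $\psi\in C^2_c(O\times\mathbb T)$. Here $e^{-V}$ need not be normalized.

**Proposition 7.** There are a disc $D$, a radial function $U\in C_c^\infty(D)$ and a constant $c_*>0$ such that $\int Q\,dm\ge c_*$ for every $m$ stationary for $U$ on $D$.

### Proof of Proposition 7

**Step 1: coordinates.** Write $x=e^s(\cos\vartheta,\sin\vartheta)$. Let $\phi=\alpha-\vartheta-\pi/2$ be the angle from the tangential direction. Regard $U$ as a function of $s$, and put $a=U''-2U'$. Then
$$|x|^2\nabla^2U=U'I+a\,xx^{\mathsf T}/|x|^2 .$$
Consequently $|x|^2Q=-U'-a\sin^2\phi$. On functions of $(s,\phi)$, the operator $|x|^2\mathcal G$ equals
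$$\mathcal A=\partial_s^2+\partial_\phi^2-U'\partial_s-a\sin\phi\cos\phi\,\partial_\phi .$$

Let $D$ have radius $e^L$, and let $n$ be the image of $m/(2\pi|x|^2)$ in the variables $(s,\phi)$. Its $s$-marginal is $e^{-U}ds$, and
$$\int\mathcal A\psi\,dn=0\qquad\text{for all }\psi\in C_c^2((-\infty,L)\times\mathbb T).\tag{10}$$
We must bound from below
$$\Gamma:=\frac1{2\pi}\int Q\,dm=1-e^{-U(-\infty)}-\int a\sin^2\phi\,dn .\tag{11}$$

**Step 2: the potential.** Let $\gamma$ be large, and put $L=\gamma$ and $\varepsilon=\gamma^{-1/4}$. A number $\delta=\delta(\gamma)\in(0,1/\gamma]$ will be fixed in Step 3. Constants without a subscript $\gamma$ do not depend on $\gamma$, $\delta$ or $n$.

Choose a smooth function $a_0$, supported in $[-3,0]$, with $0\le a_0\le2\gamma$ and $a_0=2\gamma$ on $[-2,-\delta]$. Define the wall $U_0$ by $U_0=0$ on $[0,\infty)$ and
$$U_0'(s)=-\int_s^0e^{2(s-r)}a_0(r)\,dr\qquad(s\le0).$$
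Then $U_0''-2U_0'=a_0$, and $U_0$ is nonnegative and nonincreasing. Also
$$|U_0'(s)|\le2\gamma|s|,\qquad e^{-U_0(s)}\le Ce^{-c\gamma s^2}\qquad(-3\le s\le0).\tag{12}$$
For $s\le-3$, $U_0$ is an affine function of $e^{2s}=|x|^2$, so it is smooth at the origin.

Set $U=U_0+\varepsilon u$. The function $u\in C_c^\infty(0,\infty)$ does not depend on $\gamma$ and will be chosen in Step 5. Thus $a=a_0+\varepsilon a_1$, with $a_1=u''-2u'$.

**Step 3: a test function.** Let $\nu$ be the probability density on $\mathbb T$ proportional to $e^{-\gamma\sin^2\phi}$, and let $c_k=\int\cos(2k\phi)\,\nu(\phi)\,d\phi$. For fixed $\gamma$ the $c_k$ decrease rapidly, and $|c_k|\le1$. As $\gamma\to\infty$, Laplace's method gives
$$c_k\to1,\qquad\gamma(1-c_1)\le C,\qquad\sup\nu\le C\sqrt\gamma.$$
For $s\ge0$, define the harmonic function
$$h(s,\phi)=\sum_{k\ge1}\frac{(-1)^{k+1}}k\,c_k\,e^{-2ks}\cos2k\phi .$$
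We need three properties of $h$.

First, $|h(0,\cdot)|\le C\gamma^{1/4}$, by Cauchy–Schwarz and Parseval.

Second, $1+h_s$ is the Poisson integral of the positive function $\pi\nu(\cdot+\pi/2)$. Hence
$$h_s\ge-1.\tag{13}$$

Third, integrating $\nu'=-\gamma\sin(2\phi)\,\nu$ against $\sin2k\phi$ gives $4kc_k=\gamma(c_{k-1}-c_{k+1})$. At $s=0$ we have
$$h_{\phi\phi}=4\sum_{k\ge1}(-1)^kkc_k\cos2k\phi,$$
$$\sin2\phi\;h_\phi=\sum_{k\ge1}(-1)^kc_k\big[\cos2(k-1)\phi-\cos2(k+1)\phi\big].$$
Comparing coefficients yields
$$h_{\phi\phi}-\gamma\sin2\phi\;h_\phi=\gamma(c_1-\cos2\phi)\ge2\gamma\sin^2\phi-C\qquad(s=0).\tag{14}$$

Let $\tau$ be a smooth convex function with $\tau(s)=0$ for $s\le-\delta$ and $\tau(s)=s$ for $s\ge\delta$. Let $\chi$ be a cutoff equal to $1$ on $[-1,L-2]$, supported in $[-2,L-1]$, and bounded in $C^2$ uniformly in $\gamma$. Apply (10) to $\psi=\chi(s)h(\tau(s),\phi)$, and split the integral into five regions.

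* On $[-2,-1]$, $|\mathcal A\psi|$ is bounded by a power of $\gamma$. By (12), the contribution is exponentially small.
* On $[-1,-\delta]$, (14) gives $\mathcal A\psi\ge a_0\sin^2\phi-C$. By (12), this region has mass $O(\gamma^{-1/2})$.
* On $[-\delta,\delta]$, (13) gives $\mathcal A\psi\ge-\tau''-C_\gamma$, with $C_\gamma$ independent of $\delta$. Here $e^{-U}\le1$ and $\int\tau''=1$, so the contribution is at least $-1-2C_\gamma\delta$.
* On $[\delta,L-2]$, harmonicity gives $\mathcal A\psi=-\varepsilon(u'h_s+a_1\sin\phi\cos\phi\;h_\phi)$.
* On $[L-2,L-1]$, the contribution is $O(e^{-2L})$.

Fix $\delta$ so that $(C_\gamma+\gamma)\delta\le1/\gamma$. The integral of $a_0$ against $n$ outside $[-1,-\delta]$ is then $O(1/\gamma)$. Adding the five contributions gives
$$\int a_0\sin^2\phi\,dn\le1+\varepsilon\int(u'h_s+a_1\sin\phi\cos\phi\;h_\phi)\,dn+C\gamma^{-1/2}.\tag{15}$$
The derivatives of $h$ are bounded on the support of $u$, uniformly in $\gamma$. So (15) implies
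$$\int_{\{-1\le s\le0\}}\gamma\sin^2\phi\,dn\le C .\tag{16}$$
Inserting (15) into (11) gives
$$\Gamma\ge\varepsilon J_\gamma(n)-C\gamma^{-1/2},\tag{17}$$
where
$$J_\gamma(n)=-\int\big[u'h_s+a_1(\sin^2\phi+\sin\phi\cos\phi\;h_\phi)\big]\,dn .$$

**Step 4: the limit of $n$.** Take any sequence $\gamma\to\infty$ and any corresponding measures $n$. Along a subsequence, their restrictions to $[0,\infty)\times\mathbb T$ converge vaguely to a measure $ds\,n_s(d\phi)$, where each $n_s$ is a probability. We claim that
$$y_k(s):=\int\cos2k\phi\;n_s(d\phi)=e^{-2ks}\qquad\text{for almost every }s>0.\tag{18}$$

For $k\ge1$, apply (10) to $\psi=\zeta(s)g(\phi)$, where $g=\cos2k\phi-1$, $\zeta\in C_c^\infty(-1,\infty)$ and $\zeta(0)=0$. We have $|g|+|\sin\phi\cos\phi\;g'|\le C\sin^2\phi$ and $|\zeta(s)|\le C|s|$. By (12),
$$|\mathcal A\psi|\le C+C\gamma|s|\sin^2\phi\qquad(-1\le s\le0).$$
By Cauchy–Schwarz, (16) and (12), the integral over this region is at most
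$$C\gamma^{-1/2}+C\Big(\int_{-1}^0\gamma s^2e^{-c\gamma s^2}ds\Big)^{1/2}=O(\gamma^{-1/4}).$$
On $s\ge0$, $\mathcal A\psi$ converges uniformly to $\zeta''g+\zeta g''$. In the limit we obtain
$$\int_0^\infty\big[\zeta''(y_k-1)-4k^2\zeta y_k\big]ds=0 .$$
Taking $\zeta$ supported in $(0,\infty)$ shows that $y_k''=4k^2y_k$ in the sense of distributions. Since $y_k$ is bounded, $y_k=\kappa_ke^{-2ks}$ for a constant $\kappa_k$. For general $\zeta$, integration by parts reduces the identity to $\zeta'(0)(1-\kappa_k)=0$. So $\kappa_k=1$, which proves (18).

**Step 5: the first variation does not vanish.** Put $z=e^{-2s}$. On the support of $u$, the function $h$ converges uniformly, with its derivatives, to
$$h^\infty=\sum_{k\ge1}\frac{(-1)^{k+1}}kz^k\cos2k\phi .$$
By (18),
$$\int h_s^\infty\,dn_s=2\sum_{k\ge1}(-1)^kz^{2k}=-\frac{2z^2}{1+z^2},$$
and
$$\begin{aligned}w(s)&:=\int(\sin^2\phi+\sin\phi\cos\phi\;h^\infty_\phi)\,dn_s\\&=\frac{1-z}2+\frac12\sum_{k\ge1}(-1)^kz^k(z^{k-1}-z^{k+1})=\frac12-\frac z{1+z^2}.\end{aligned}$$
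Note that $w'(s)=2z(1-z^2)/(1+z^2)^2$. Using $a_1=u''-2u'$ and integrating by parts, we find that $J_\gamma(n)$ converges to
$$J=\int_0^\infty u'\Big[\frac{2z^2}{1+z^2}+w'+2w\Big]ds=\int_0^\infty u'(s)\Big[1+\frac{2z^2(1-z)^2}{(1+z^2)^2}\Big]ds .$$

The last bracket is not constant in $s$. We can therefore choose $u\in C_c^\infty(0,\infty)$ with $J>0$.

The limit $J$ is the same for every sequence in Step 4. Hence, for large $\gamma$, we have $J_\gamma(n)\ge J/2$ for all admissible $n$. By (17),
$$\Gamma\ge\tfrac12J\gamma^{-1/4}-C\gamma^{-1/2}>0$$
when $\gamma$ is large enough. Fixing such a $\gamma$ proves Proposition 7. ∎

### Completion of the proof of Theorem 4

Let $V_0$ be smooth, equal to $0$ on the unit disc and to $|x|^2/2$ for $|x|\ge2$. Inside the unit disc, place $N$ disjoint translated and rescaled copies of $D$. Let $V$ be the sum of $V_0$ and the corresponding copies of $U$.

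A dilation by a factor $r$ multiplies $\mathcal G$ and $Q$ by $r^{-2}$, and area by $r^2$. Proposition 7 therefore holds on each copy with the same $c_*$. So every $m$ stationary for $V$ on $\mathbb R^2$ satisfies
$$\int Q\,dm\ge Nc_*-\int|\nabla^2V_0|\,e^{-V_0}dx .$$
Choose $N$ so that the right side is positive, and add a constant to $V$ to normalize $e^{-V}$. Then there is $\varrho>0$ such that
$$\int Q\,dm\ge\varrho\qquad\text{for every }m\text{ stationary for }V\text{ on }\mathbb R^2.\tag{19}$$
The function $V-|x|^2/2$ is constant outside a compact set. So (H) holds by the Holley–Stroock perturbation lemma.

**Exponential growth.** Let $m_t=t^{-1}\int_0^t\delta_{(X_s,\alpha_s)}ds$. Almost surely its $x$-marginal converges to $\mu$, so $(m_t)_{t\ge1}$ is tight. By Itô's formula and the martingale strong law, almost surely $\int\mathcal G\psi\,dm_t\to0$ for all $\psi$ in a countable dense family of test functions. Thus every limit point of $m_t$ is stationary. Since $Q$ is bounded and continuous, (19) gives
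$$\liminf_{t\to\infty}\frac1t\log|R_tv|=\liminf_{t\to\infty}\int Q\,dm_t\ge\varrho .$$
It follows that $\Lambda(p)\ge p\varrho$ for all $p>0$. Theorem 2(c) then gives the assertion about $A_t/t$.

**No synchronization.** Let $X$ and $Y$ be solutions with the same noise and distinct starting points. Their difference $v_t=Y_t-X_t$ never vanishes and solves $\dot v_t=-\bar H_tv_t$, where
$$\bar H_t=\int_0^1H(X_t+rv_t)\,dr,\qquad|\bar H_t-H(X_t)|\le C\min(1,|v_t|).$$
Suppose that $v_t\to0$ in probability. Then $\mathbb E|\bar H_t-H(X_t)|\to0$. By Itô's formula, every limit point of the expected occupation measures of $(X_s,\text{direction of }v_s)$ is stationary. So (19) gives $\liminf t^{-1}\mathbb E\log|v_t|\ge\varrho$. But $|v_t|$ is bounded by a deterministic constant, because $\nabla V(x)-x$ is bounded. This is a contradiction. ∎
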